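\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\codim}{codim}

\title{Skew covers of the hypercube, matrix rank,\\ and products of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cover of $\{0,1\}^n$ by hyperplanes whose equations involve every variable has at least $\frac n2+1$ members, while the smallest known covers have about $n-\log_2 n$. We show that $n-o(n)$ hyperplanes are needed whenever the normals span a space of bounded dimension, with no restriction on the real coefficients. For bounded integer coefficients the same bound holds unless the coefficient matrix is rigid, meaning that a positive fraction of its entries must be changed to make its rank bounded. Both bounds are asymptotically sharp. The unrestricted problem remains open.
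\end{abstract}

\maketitle

\section{Introduction}

\subsection{Covering the hypercube}
Can the vertices of the hypercube be covered by substantially fewer than $n$ hyperplanes, if none of them may be parallel to an edge? Call a hyperplane $a_1x_1+\dots+a_nx_n=b$ \emph{skew} if every $a_j$ is nonzero. A \emph{skew cover} is a family of skew hyperplanes whose union contains $\{0,1\}^n$. The $n+1$ level sets of $x_1+\dots+x_n$ form one.

The Littlewood--Offord inequality shows that a skew cover has $\Omega(\sqrt n)$ members. The exponent was raised in \cite{YY} and \cite{Klein}. Ivanisvili, Klein and Vershynin \cite{IKV} proved the lower bound $\frac n2+1$, and Sauermann and Xu \cite{SX1} independently deduced a linear bound from a lemma of Linial and Radhakrishnan \cite{LR}. The bound $\frac n2$ also holds under a weaker, local form of skewness \cite{SX2}.

In the other direction, \cite{IKV} gives a skew cover with $2^m$ hyperplanes in dimension $2^m+m-1$. Thus the known bounds differ by a factor of two. For coefficients $\pm1$ the gap is closed by a parity argument of Alon, Bergmann, Coppersmith and Odlyzko \cite{ABCO}, which gives the lower bound $n$ for even $n$. That argument does not apply once the coefficient $2$ is allowed. The asymptotic form of the question posed in \cite{IKV} is the following.

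\begin{question}\label{q}
Does every skew cover of $\{0,1\}^n$ have at least $n-o(n)$ hyperplanes?
\end{question}

We do not settle Question~\ref{q} in full. We answer it affirmatively for two classes of covers. The \emph{matrix} of a cover by $k$ hyperplanes is the $k\times n$ matrix whose rows are the normals.

\begin{theorem}\label{rank}
Fix $r$ and $\varepsilon>0$, and let $n$ be sufficiently large. A skew cover of $\{0,1\}^n$ whose matrix has rank at most $r$ has at least $(1-\varepsilon)n$ hyperplanes.
\end{theorem}

Here the coefficients are arbitrary nonzero reals, and no two hyperplanes need be parallel. For bounded integer coefficients it is enough that the matrix be close to one of low rank.

\begin{theorem}\label{rigid}
Suppose that the matrix of a skew cover of $\{0,1\}^n$ has integer entries of absolute value at most $C$. Suppose also that changing at most $\delta n^2$ entries, where $\delta\ge n^{-2}$, turns it into a real matrix of rank at most $r$. Then the number of hyperplanes is at least
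\[
\bigl(1-9(2C)^{r+1}\delta^{1/4}\bigr)\,n .
\]
\end{theorem}

So a counterexample to Question~\ref{q} with bounded integer coefficients must have a rigid matrix, in the sense of Valiant \cite{Val}. The level sets of $x_1+\dots+x_n$ show that the leading term $n$ in both theorems is optimal. Since coordinates can be fixed, it suffices that the hypotheses hold after $o(n)$ columns are deleted. For example, the cover in dimension $2^m+m-1$ from \cite{IKV} has all entries equal to $1$ outside $m$ columns.

\subsection{Monomials in a product of linear forms}
Both proofs use the following algebraic tool.

\begin{theorem}\label{mono}
Let $L_1,\dots,L_R$ be nonzero complex linear forms in $x_1,\dots,x_T$, and let $m_1,\dots,m_R$ be positive integers. For each $i$, let $M_i$ be a monomial of degree $m_i+1$ in the variables that occur in $L_i$. Then some monomial dividing $M_1\cdots M_R$ has a nonzero coefficient in $L_1^{m_1}\cdots L_R^{m_R}$.
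\end{theorem}

In two variables this is a consequence of the Mason--Stothers theorem \cite{Sto}. We derive the general case from a vanishing theorem of Esnault, Schechtman and Viehweg \cite{ESV}. The use of vanishing theorems for estimates of this kind goes back to the work of Esnault and Viehweg on Dyson's lemma \cite{EV}.

\begin{corollary}\label{avoid}
Let $H_1,\dots,H_k$ be hyperplanes in $\R^T$.
\begin{enumerate}
\item[(i)] Suppose that they are skew and have at most $R$ normal directions. If $S_1,\dots,S_T\subset\R$ are finite nonempty sets with $k+R\le\sum_j(|S_j|-1)$, then the hyperplanes do not cover $S_1\times\dots\times S_T$.
\item[(ii)] Suppose that each $H_i$ can be assigned two variables occurring in its equation, with no variable assigned twice. Then the hyperplanes do not cover $\{0,1\}^T$.
\end{enumerate}
\end{corollary}

To see this, multiply the equations and consider the part of degree $k$. In (i), group parallel hyperplanes together and choose the $M_i$ so that $x_j$ has exponent at most $|S_j|-1$ in their product. In (ii), take $m_i=1$ and let $M_i$ be the product of the two assigned variables. In either case Theorem~\ref{mono} supplies the monomial required by the Combinatorial Nullstellensatz \cite{Alon}.

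In particular, a skew cover of $\{0,1\}^n$ with $R$ directions has at least $n+1-R$ hyperplanes. When all directions are different this gives only about $\frac n2$. Nothing substantially better follows from the leading form of the product alone.

\begin{proposition}\label{barrier}
For every $k\ge2$ there are $k$ real linear forms in $n=2k-2$ variables, with all coefficients nonzero, whose product contains no square-free monomial.
\end{proposition}

The covers in Theorems~\ref{rank} and~\ref{rigid} may have all their directions different, so further arguments are needed. For Theorem~\ref{rank} we pass to a random residue class to a large modulus, which most hyperplanes miss. This extends the splitting by parity in \cite{ABCO}. For Theorem~\ref{rigid} we first choose the Hamming weights of several blocks of coordinates so that few hyperplanes remain, and then avoid those without changing the weights.

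\section{Proofs}

\subsection{The proof of Theorem~\ref{mono}}
The case $T=1$ is trivial, so let $d=T-1\ge1$. Put $P=\prod_iL_i^{m_i}$ and $M=\prod_iM_i$. Let $U\subset\mathbb{CP}^d$ be the complement of the hyperplanes $x_j=0$ and $L_i=0$. A \emph{flat} is a nonempty intersection of one or more of these hyperplanes.

Blow up all flats of codimension at least two, in order of increasing dimension. The result is a smooth projective variety $Y\supset U$. The set $D=Y\setminus U$ is a divisor with simple normal crossings, and it has one component $D_F$ for each flat $F$. We use the following fact from \cite{ESV}:
\begin{equation}\label{van}
H^q\bigl(Y,\Omega_Y^p(\log D)\bigr)=0\qquad\text{for all $p\ge0$ and $q>0$.}
\end{equation}
(It holds because the cohomology of $U$ is spanned by global logarithmic forms, by Brieskorn's theorem, and the logarithmic Hodge spectral sequence degenerates, by Deligne's theorem.)

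For a vector of integers $f=(f_F)$, consider the complex of meromorphic forms
\[
K^\bullet(f)=\Omega_Y^\bullet(\log D)\Bigl(-\sum_Ff_FD_F\Bigr)
\]
with the usual exterior derivative. Suppose that $f'$ is obtained from $f$ by decreasing one entry $f_F$ by one, and that $f'_F\ne0$. Then the inclusion $K^\bullet(f)\subset K^\bullet(f')$ is a quasi-isomorphism. Indeed, take local coordinates adapted to $D$ in which $D_F=\{z=0\}$. Contraction $\iota$ with $z\partial_z$ preserves both complexes, and $d\iota+\iota d$ acts on the quotient as multiplication by $f'_F$. Hence the quotient is acyclic.

Define a rational function and a rational $d$-form by
\[
\Phi=\frac{\prod_iL_i^{m_i+1}}{M},\qquad
\omega_0=d\log\frac{x_1}{x_T}\wedge\dots\wedge d\log\frac{x_d}{x_T}.
\]
Let $e_F$ be the order of $\Phi$ along $D_F$. Set $e^0_F=1$ if $e_F>0$, and $e^0_F=0$ otherwise. By the previous paragraph, both inclusions in
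\begin{equation}\label{qis}
K^\bullet(e)\subset K^\bullet\bigl(\min(e,e^0)\bigr)\supset K^\bullet(e^0)
\end{equation}
are quasi-isomorphisms.

We claim that $\omega_0$ is a global section of $K^d(e^0)$. Its order along $D_F$ is
\[
\codim F-1-\#\{j:\ x_j\text{ vanishes on }F\}.
\]
This is nonnegative unless $F=\{x_j=0:\ j\in S\}$ for some set $S$, in which case it is $-1$. So we must check that $e_F\le0$ for such $F$. If $L_i$ vanishes on $F$, then all its variables lie in $S$, and $L_i^{m_i+1}/M_i$ has order zero along $D_F$. Otherwise this ratio has order at most zero. The claim follows.

Thus $\omega_0$ defines a class in the $d$th hypercohomology of $K^\bullet(e^0)$, and by \eqref{qis} a class in that of $K^\bullet(e)$. The sheaves $K^p(e)=\Phi\cdot\Omega^p_Y(\log D)$ have no higher cohomology by \eqref{van}. Hence the latter class is represented by $\Phi\omega$, where $\omega$ is a global logarithmic $d$-form. After restriction to $U$, the forms $\Phi\omega$ and $\omega_0$ have the same de Rham class.

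On $\mathbb{CP}^d$ the form $\omega$ has at most simple poles, all along our hyperplanes. Therefore $\omega=(g/\prod_iL_i)\,\omega_0$ for a homogeneous polynomial $g$ of degree $R$, and
\[
\Phi\omega=\frac{Pg}{M}\,\omega_0 .
\]
For large $\rho$, the torus $\{|x_j|=\rho^j\text{ for all }j\}$ defines a $d$-cycle in $U$. Integrating $\Phi\omega$ and $\omega_0$ over it shows that the coefficient of $M$ in $Pg$ equals $1$. So $P$ contains a monomial dividing $M$. \qed

\subsection{The proof of Theorem~\ref{rank}}
We first treat a grid of fixed dimension. The following lemma is a discrete relative of Ball's plank theorem \cite{Ball}.

\begin{lemma}\label{grid}
For every $T$ and $\beta,\varepsilon>0$ there is $c>0$ such that the following holds for large $n$. Let $N_1,\dots,N_T\in[\beta n,n]$ be integers. If $k\le n$ and $k\le\sum_jN_j-\varepsilon n$, then any $k$ skew hyperplanes in $\R^T$ miss at least a fraction $c$ of $\prod_j\{0,\dots,N_j\}$.
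\end{lemma}

\begin{proof}
Call a skew hyperplane \emph{$\gamma$-rich} if it contains at least a fraction $\gamma/n$ of the grid. Let $v$ be the normal of such a hyperplane, and let $j\ge2$. By averaging, some two-dimensional section in the directions $1,j$ contains at least $\gamma\beta^2n$ grid points of the hyperplane. These points are collinear. For large $n$, two of them differ by a vector whose two entries are nonzero integers of absolute value at most $2/(\gamma\beta^2)$. This vector determines $v_j/v_1$. Hence $\gamma$-rich hyperplanes have rational directions, and the number of these directions is at most a constant $R(\gamma)$ independent of $n$.

Put $\gamma_0=1$ and define recursively
\[
K_u=\max\Bigl\{\frac1\beta,\ \frac2\varepsilon\bigl(R(\gamma_u)+2T+2\bigr)\Bigr\},\qquad
\gamma_{u+1}=\tfrac12\min\{\gamma_u,(2K_u)^{-T}\}.
\]
Let $J=\lceil8/\varepsilon\rceil$ and $c=\gamma_J$. Suppose that the uncovered fraction is less than $c$.

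For some $u<J$, at most $\varepsilon n/8$ of the given hyperplanes are $\gamma_{u+1}$-rich but not $\gamma_u$-rich. Call these \emph{intermediate}. Let $X$ be the set of grid points lying on none of the given $\gamma_{u+1}$-rich hyperplanes. The density of $X$ is at most $c+k\gamma_{u+1}/n\le2\gamma_{u+1}$.

Set $q=\lfloor n/K_u\rfloor$ and $c_j=\lfloor(N_j+1)/q\rfloor-1$. Choose $z\in\{0,\dots,q-1\}^T$ uniformly at random, and consider the subgrid
\[
\Gamma=z+q\prod_j\{0,\dots,c_j\}.
\]
Let $k_1$ and $k_2$ be the numbers of $\gamma_u$-rich and of intermediate hyperplanes that meet $\Gamma$, and let $k_3=|X\cap\Gamma|$.

Each of these hyperplanes has an equation $v\cdot x=b$ with $v$ a primitive integer vector and $b$ an integer. It can meet $\Gamma$ only if $v\cdot z\equiv b\pmod q$, which has probability $1/q$. Also, each grid point belongs to $\Gamma$ with probability at most $q^{-T}$. So for large $n$,
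\[
\E(k_1+2k_2)\le\frac{k+\varepsilon n/8}{q},\qquad
\E k_3\le2\gamma_{u+1}\Bigl(\frac{n+1}{q}\Bigr)^T\le1 .
\]
Adding one skew hyperplane through each point of $X\cap\Gamma$, we cover $\Gamma$ by $k_1+k_2+k_3$ skew hyperplanes in at most $R(\gamma_u)+k_2+k_3$ directions. Corollary~\ref{avoid}(i) gives
\[
k_1+2k_2+2k_3+R(\gamma_u)>\sum_jc_j\ge\frac{k+\varepsilon n}{q}-2T .
\]
Taking expectations, we get $R(\gamma_u)+2T+2>\frac78\varepsilon n/q\ge\frac78\varepsilon K_u$. This contradicts the choice of $K_u$.
\end{proof}

Given disjoint blocks $B_1,\dots,B_T\subset[n]$, define a random vertex $x$ as follows. Independently for each block, choose $p$ uniformly in $[0,1]$, and set its coordinates to $1$ independently with probability $p$. Set all coordinates outside the blocks to $0$. Equivalently, in each block take an initial segment of uniformly random length in a uniformly random ordering. In particular, the vector of block sums is uniform on $\prod_j\{0,\dots,|B_j|\}$.

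The next lemma says that a hyperplane with many different coefficients is unlikely to contain $x$.

\begin{lemma}\label{anti}
For every $T$ and $\beta,\eta,\gamma>0$ there is $K$ such that the following holds for large $n$. Suppose that all $T$ blocks have size between $\beta n$ and $\eta n/2$. Let $a\in\R^n$ have nonzero entries, and let $G$ be the union of the blocks on which $a$ has constant sign. Suppose that $a$ takes more than $K$ values on $G\setminus E$ whenever $|E|\le\eta n$. Then $\Pr(a\cdot x=b)\le\gamma/n$ for every $b$.
\end{lemma}

\begin{proof}
Let $E$ consist of $\lfloor\eta n\rfloor$ coordinates of $G$ with the largest $|a_j|$, and put $A=\min_{j\in E}|a_j|$. For some block $B'\subset G$, the vector $a$ takes more than $K/T$ values on $B'\setminus E$. These values have a common sign and absolute value at most $A$. Sorting them and pairing neighbours gives $t=\lfloor K/(2T)\rfloor$ disjoint pairs of coordinates in $B'$. The absolute differences of $a$ within the pairs are nonzero and sum to at most $A$.

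Exchanging the two coordinates of a pair preserves the law of $x$. Let $\tau$ be the number of pairs on which $x$ is nonconstant. The orbit of $x$ under these exchanges has $2^\tau$ points, and $a\cdot x$ varies on it by at most $A$. By the Erd\H os--Littlewood--Offord inequality \cite{Erd}, the fraction of the orbit satisfying $a\cdot x=b$ is at most $2^{-\tau}\binom{\tau}{\lfloor\tau/2\rfloor}\le(\tau+1)^{-1/2}$. Therefore
\begin{equation}\label{swap}
\Pr(a\cdot x=b)\le\E\bigl[(\tau+1)^{-1/2}\,\mathbf 1_{|a\cdot x-b|\le A}\bigr].
\end{equation}

Since $|B'|\le\eta n/2$, another block $B\subset G$ contains at least $\lambda n$ elements of $E$, where $\lambda=\eta/(3T)$. Condition on all coordinates outside $B$, and order $B$ at random. Call an initial segment a \emph{hit} if the corresponding vertex satisfies $|a\cdot x-b|\le A$.

The value $a\cdot x$ is monotone in the length of the segment, and adding three elements of $E$ changes it by more than $2A$. So at most three hits are immediately followed by three elements of $E$, and at most three hits end in three elements of $E$. On the other hand, condition on the initial segment of a given length as a set. At least $\lambda n/2$ elements of $E\cap B$ lie inside it, or at least that many lie outside it. Hence the segment has one of these two properties with probability at least $(\lambda/3)^3$. It follows that the expected number of hits is at most $6(3/\lambda)^3$.

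The length of the segment is uniform, and $\tau$ depends only on the coordinates in $B'$. So \eqref{swap} yields
\[
\Pr(a\cdot x=b)\le\frac{6(3/\lambda)^3}{\beta n}\,\E(\tau+1)^{-1/2}.
\]
Given the parameter $p$ of $B'$, the variable $\tau$ is binomial with $t$ trials and success probability $2p(1-p)$. The last expectation therefore tends to zero as $K\to\infty$.
\end{proof}

We now prove Theorem~\ref{rank}. Assume $r\ge2$, and consider $k\le(1-\varepsilon)n$ skew hyperplanes whose matrix has rank at most $r$. Put
\[
\eta=\frac{\varepsilon}{2(r+3)^{r+1}},\qquad\eta_u=(r+3)^u\eta .
\]

\medskip\noindent\textbf{Making the signs constant.}
Write the matrix entries as $a_{ij}=\langle y_i,w_j\rangle$ with $y_i,w_j\in\R^r$. We use Matou\v sek's partition theorem \cite{Mat}. It states that, for $2\le s<n$, any $n$ points in $\R^r$ can be split into classes of size between $s$ and $2s$, each enclosed in a simplex, so that every hyperplane crosses $O_r((n/s)^{1-1/r})$ of the simplices. Here a hyperplane crosses a simplex if it meets it without containing it.

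Perturb the $w_j$ so that they are distinct, without changing the signs of $\langle y_i,w_j\rangle$. Apply the theorem with $s$ a small constant multiple of $n$. We obtain a partition of $[n]$ into at most $p_0=p_0(r,\varepsilon)$ classes of size at most $\eta n/2$. For each normal, the classes on which its sign is not constant contain at most $\eta n$ coordinates in total.

\medskip\noindent\textbf{Choosing the constants.}
Let $K_0=1$. Given $K_u$, put $T_u=p_0K_u^r$ and $\beta_u=\eta/T_u$. Let $c_u>0$ be a constant valid in Lemma~\ref{grid} for the parameters $\beta_u,\varepsilon/2$ and all $T\le T_u$. Let $K_{u+1}\ge K_u$ be valid in Lemma~\ref{anti} for the parameters $\beta_u,\eta,c_u/2$ and all $T\le T_u$. For $u\le r$ these constants depend only on $r$ and $\varepsilon$.

Call a normal \emph{$u$-simple} if it takes at most $K_u$ values outside some set of at most $\eta_un$ coordinates. Let $W_u$ be the span of the $u$-simple normals. The spaces $W_u$ increase and have dimension at most $r$, so $W_u=W_{u+1}$ for some $u\le r$. Fix such a $u$.

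\medskip\noindent\textbf{Finding an uncovered vertex.}
Take a basis of $W_u$ consisting of $u$-simple normals, and discard their exceptional coordinates. Split what remains of each class according to the values of the basis vectors. This gives at most $T_u$ sets. Discard those of size less than $\beta_un$, and use the others as blocks. In total we have discarded at most $(r\eta_u+\eta)n\le\varepsilon n/2$ coordinates. Let $x$ be the random vertex associated with these blocks.

Every normal in $W_u$ is constant on each block, so its hyperplane gives a skew equation in the block sums. By Lemma~\ref{grid}, the vertex $x$ avoids all these hyperplanes with probability at least $c_u$.

A normal outside $W_u$ is not $(u+1)$-simple. Since $(r\eta_u+\eta)+\eta+\eta\le\eta_{u+1}$, it satisfies the hypothesis of Lemma~\ref{anti}. The probability that $x$ lies on one of the corresponding hyperplanes is therefore at most $kc_u/(2n)\le c_u/2$. So some vertex is uncovered. \qed

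\subsection{The proof of Theorem~\ref{rigid}}
Let the hyperplanes be $a_i\cdot x=b_i$ for $1\le i\le k$. We may assume that $k\le n$ and that each $b_i$ is an integer. Put
\[
s=\sqrt\delta\,n\ge1,\qquad Q=(2C)^r,\qquad A=\frac{\sqrt{n/s}}{3CQ},\qquad D=\lfloor3CQAs\rfloor .
\]
The bound to be proved is $k\ge n-18CQ\sqrt{ns}$. It is trivial if $A<1$, so let $A\ge1$. Since $r+1\le Q$,
\[
\frac{3n}{A}+Q+s+rs+8CQD\le\frac{3n}{A}+27C^2Q^2As=18CQ\sqrt{ns}.
\]
It therefore suffices to find an uncovered vertex under the assumption
\begin{equation}\label{budget}
k+\frac{3n}{A}+Q+s\le n-rs-8CQD .
\end{equation}

\medskip\noindent\textbf{The blocks.}
Let $\tilde a_i$ be the rows of the altered matrix of rank at most $r$. Call $i$ \emph{good} if $\tilde a_i$ and $a_i$ differ in at most $s$ places, and \emph{bad} otherwise. There are at most $s$ bad indices.

Among the good $\tilde a_i$ choose a basis of their span. Discard the at most $rs$ coordinates in which a basis row was altered. The values of the basis rows split the remaining coordinates into at most $Q$ sets, and every good $\tilde a_i$ is constant on each of them. Discard the sets of size at most $8CD$, and call the others $B_1,\dots,B_T$. We fix all discarded coordinates to $0$ and ignore them from now on. Then
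\begin{equation}\label{room}
\sum_j(|B_j|-8D)\ge n-rs-8CQD .
\end{equation}

Define $v_i\in\R^T$ as follows. If $i$ is good, let $v_{ij}$ be the value of $\tilde a_i$ on $B_j$. If $i$ is bad, let $v_{ij}$ be a most frequent value of $a_i$ on $B_j$. In both cases $a_i$ equals $v_{ij}$ on more than $4D$ coordinates of $B_j$. In particular $v_{ij}\in\{\pm1,\dots,\pm C\}$. The good $v_i$ lie in a space of dimension at most $r$, so there are at most $Q$ different ones.

Writing $\sigma(x)\in\mathbb Z^T$ for the vector of block sums of $x$, we have
\begin{equation}\label{split}
a_i\cdot x=v_i\cdot\sigma(x)+h_i\cdot x .
\end{equation}
Here $h_i$ vanishes on more than $4D$ coordinates of each block. For good $i$ we also have $\|h_i\|_1\le\Delta$, where $\Delta=2Cs$.

\medskip\noindent\textbf{Choosing the block sums.}
Let $v$ be one of the good vectors $v_i$ and let $t$ be an integer. Call $(v,t)$ \emph{crowded} if more than $A\Delta$ good indices satisfy $v_i=v$ and $|b_i-t|\le\Delta$. Each index is counted for at most $2\Delta+1\le3\Delta$ values of $t$. Hence there are at most $3n/A$ crowded pairs.

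In $\R^T$ consider the hyperplanes $v_i\cdot\sigma=b_i$ for all $i$, and $v\cdot\sigma=t$ for all crowded pairs. They are skew, there are at most $k+3n/A$ of them, and they have at most $Q+s$ directions. By \eqref{budget}, \eqref{room} and Corollary~\ref{avoid}(i), they all miss some integer vector $\sigma$ with
\begin{equation}\label{interior}
4D\le\sigma_j\le|B_j|-4D\qquad\text{for all }j .
\end{equation}

Let $I$ consist of the bad indices and the good indices with $|v_i\cdot\sigma-b_i|\le\Delta$. No pair $(v,v\cdot\sigma)$ is crowded, so $|I|\le QA\Delta+s\le3CQAs$, and thus $|I|\le D$. By \eqref{split}, a hyperplane with index outside $I$ contains no vertex with block sums $\sigma$.

\medskip\noindent\textbf{Avoiding the remaining hyperplanes.}
For $I'\subset I$ let $N(I')$ be the union of the supports of the $h_i$ with $i\in I'$. Choose a maximal set $I_0\subset I$, possibly empty, with $|N(I_0)|\le2|I_0|$. Set all coordinates in $N(I_0)$ to $0$. For $i\in I_0$, any such vertex with block sums $\sigma$ satisfies $a_i\cdot x=v_i\cdot\sigma\ne b_i$.

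By maximality, $|N(I')\setminus N(I_0)|>2|I'|$ for every nonempty $I'\subset I\setminus I_0$. Hall's theorem assigns to each $i\in I\setminus I_0$ two coordinates $u\notin N(I_0)$ with $h_{iu}\ne0$, all of them distinct. For each such $u$ choose an unused partner $u'$ in the same block, outside $N(I_0)$, with $h_{iu'}=0$. This is possible because $N(I_0)$, the assigned coordinates and their partners together number at most $4D$.

Put $x_u=y_u$ and $x_{u'}=1-y_u$, where $y_u\in\{0,1\}$. The block sums do not depend on $y$. By \eqref{interior} we can fix all other coordinates so that they equal $\sigma$. For $i\in I\setminus I_0$, the function $a_i\cdot x-b_i$ is affine in $y$. Each of its two assigned variables $y_u$ has coefficient $a_{iu}-a_{iu'}=h_{iu}\ne0$. Corollary~\ref{avoid}(ii) gives a choice of $y$ for which none of these functions vanishes. The resulting vertex is uncovered. \qed

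\subsection{The proof of Proposition~\ref{barrier}}
For small $\theta>0$, the rational function
\[
f(z)=z+\sum_{i=1}^{k-1}\frac{\theta}{z-i}
\]
has two real critical points near each of $1,\dots,k-1$. Choose a real $z_0$ that is neither a pole nor a critical point. Then
\[
f(z_0+1/w)=f(z_0)+\sum_{i=1}^k\frac{c_i}{w-u_i},
\]
with distinct real $u_i$ and nonzero $c_i$. This function of $w$ has $n=2k-2$ distinct real critical points $w_1,\dots,w_n$. Hence the rows of the $k\times n$ matrix $\bigl((w_j-u_i)^{-2}\bigr)$ are linearly dependent.

For any $k$ of the columns, Borchardt's identity \cite{Bor} states that
\[
\det\Bigl(\frac1{w_j-u_i}\Bigr)\operatorname{per}\Bigl(\frac1{w_j-u_i}\Bigr)=\det\Bigl(\frac1{(w_j-u_i)^2}\Bigr).
\]
The right side is zero and the Cauchy determinant is not, so all these permanents vanish. They are exactly the coefficients of the square-free monomials in $\prod_{i=1}^k\sum_{j=1}^nx_j/(w_j-u_i)$. \qed

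\end{document}
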